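\documentclass[twocolumn,aps,prl]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newtheorem{theorem}{Theorem}
\newcommand{\q}{\bm q}
\newcommand{\C}{\mathcal C}

\begin{document}

\title{Signed Chern Numbers from the Beat Phases of a Single Quench}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quench from a spin-polarized state displays the band inversion of a Chern insulator as a ring in momentum space. The ring fixes the Chern number only together with a winding number, which has been taken from a model or measured with further spin axes or further quenches. We prove that beyond two bands this winding is contained in the populations recorded after one quench. The Chern number, with its sign, is the winding of the relative phase of two quantum beats along a ring of fixed contrast ratio. For the continuum optical Raman lattice and its deformations, at almost all parameter values, spin-resolved time-of-flight images determine the Chern number of every isolated band, with no tight-binding approximation and no knowledge of the parameters. For generic lattice models with three or more levels, the spin polarization alone determines all Chern numbers, up to an unavoidable reversal of the energy axis. For two levels it does not.
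\end{abstract}
\maketitle

The Chern number is a property of a whole Bloch band, and it is hard to load a cold gas into one topological band alone. Quench experiments avoid this step. Sun \emph{et al.}~\cite{Sun} prepared $^{87}$Rb atoms in a trivial spin-polarized band, switched on a two-dimensional spin-orbit coupling, and observed a ring of resonant spin flips in the first Brillouin zone (FBZ). They assigned the Chern number $\C=\pm1$ according to the symmetry point that the ring encloses. This assignment needs the winding of the spin-flip amplitude along the ring, which they took from a two-band model. The polarization does not supply it. As we recall below, two-band models with different Chern numbers, zero included, can have the same polarization at all momenta and times.

Other schemes obtain the winding from additional operations. One can measure all spin components, with a sequence of quenches from different bands in the multiband case~\cite{Zhang18}. One can also measure a single component and quench along every spin axis~\cite{Zhang19,Yi}. Linking numbers~\cite{Wang,Tarnowski} and the multiband winding number of Ref.~\cite{Wu} rely on tomography of the evolution. Phases have been extracted from time-of-flight (TOF) populations in the proposals of Refs.~\cite{Hauke,Szoldra}, which start from atoms already prepared in the band of interest. Chern numbers have also been expressed through Zitterbewegung amplitudes~\cite{Cserti} and through nodes of spectral weights~\cite{Huang}. Most recently, they were read from the vortices of complex eigenvector components, measured against a reference laser~\cite{Asapanna}.

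We show that one trivial initial state, one quench and one readout basis are enough. The other bands populated by the quench act as the phase reference for the band under study. This gives an exact bulk-ring correspondence in which both the ring and the winding are measured. We establish it for the full continuum Hamiltonian of Ref.~\cite{Sun}, for a large class of deformations of it, and for generic $N$-level models with $N\ge3$. No symmetry, weak coupling or bound on $|\C|$ is assumed. The patching of two gauges that underlies the ring formula is Kohmoto's~\cite{Kohmoto}, and it is also the basis of Ref.~\cite{Asapanna}. The new step is to prove that the required phases can be recovered from populations. The results are theoretical, and all proofs are in the Appendix.

\emph{Quench and beat amplitudes.}
Noninteracting atoms start in a trivial band $\psi(\q)$, chosen smooth and periodic. They evolve under a Bloch Hamiltonian $H(\q)$ with energies $E_m$ and spectral projectors $P_m$. An observable $O$ gives the signal ($\hbar=1$)
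\begin{equation}
\begin{split}
s_O(\q,t)&=\sum_{m,n}B^O_{mn}\,e^{i(E_m-E_n)t},\\
B^O_{mn}&=\langle\psi|P_mOP_n|\psi\rangle .
\end{split}
\label{signal}
\end{equation}
We call each term with $m\ne n$ a line. Its complex amplitude is the contrast and phase of an oscillation in time.

Fix an isolated band $n$, meaning one that is nondegenerate at every $\q$. Let $E$ be its energy and $u$ its Bloch state, and put $Q=1-|u\rangle\langle u|$ and $a=\langle u|\psi\rangle$. Adding up the lines of this band gives the beat amplitudes
\begin{equation}
\begin{split}
b_{O,l}&=\sum_{m\ne n}(E_m-E)^l B^O_{mn}=a\,v_{O,l},\\
v_{O,l}&=\langle\psi|Q(H-E)^lO|u\rangle ,
\end{split}
\label{beat}
\end{equation}
for $l=0,1,\dots$. They are smooth even where the other bands cross. We collect finitely many of them in a vector $\bm b=a\bm v$. The band is called \emph{visible} if $\bm v(\q)\ne0$ for every $\q$. The vector $\bm b$ still vanishes at the \emph{dark points}, where $a=0$ and the quench leaves the band empty.

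\emph{The ring of fixed contrast ratio.}
The factor $a$ cancels in a ratio of beat amplitudes, and what remains depends linearly on $u$.

\begin{theorem}
Let an isolated band with Chern number $\C$ be visible, with $a\ne0$ on a dense set.

(a) The direction of $\bm b$ extends smoothly over the FBZ. Regarded as a Bloch state, it has Chern number $\C$.

(b) Let $b_1=av_1$ and $b_2=av_2$ be linear combinations of the components of $\bm b$ such that $v_1$ and $v_2$ have no common zero. Almost every pair has this property. Then for almost every $\kappa>0$,
\begin{equation}
\C=\frac1{2\pi}\oint_{\partial S}\nabla\arg\frac{b_1}{b_2}\cdot d\q,
\label{ring}
\end{equation}
where $S=\{\q:|b_1/b_2|>\kappa\}$ lies to the left of its boundary, and the ratio is continued through the dark points.
\end{theorem}

Multiplying $\bm b$ by a smooth, periodic, invertible matrix does not change the result. The detection efficiencies and the filling of the initial band therefore need no calibration.

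Two questions remain for any given system. The band must be visible, and the observed lines must be assigned to bands without using a model. We now settle both.

\emph{Application to the optical Raman lattice.}
In recoil units, consider
\begin{equation}
\begin{split}
H={}&\bm p^2+V_0(\cos^2x+\cos^2y)+\frac\delta2\sigma_z+\sum_\alpha\xi_\alpha W_\alpha\\
&+\Omega_0(\cos x\sin y\,\sigma_x+\sin x\cos y\,\sigma_y).
\end{split}
\label{raman}
\end{equation}
For $\bm\xi=0$ this is the Hamiltonian of Ref.~\cite{Sun}. The $W_\alpha$ are any finite set of Hermitian $2\times2$ matrices of trigonometric polynomials. Their diagonal entries are periodic, and their off-diagonal entries antiperiodic, under a shift by $\pi$ in $x$ or $y$. They describe, for example, spin-dependent lattices and further Raman beams, and may break every point symmetry. The atoms start with spin up in the lowest band of the $V_0$ lattice.

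At quasimomentum $\q$, spin-up atoms appear in the TOF image at $\bm p\in\q+2\mathbb Z^2$, and spin-down atoms at $\bm p\in\q+(1,1)+2\mathbb Z^2$. We label these diffraction peaks by $j$ and write $s_j$ for their populations. In Ref.~\cite{Sun} the peaks of each spin are folded into the FBZ and added. We keep them apart. Finitely many smooth weight functions on the image then provide the observables in Eq.~\eqref{beat}, with $l=0$.

\begin{theorem}
(a) If $V_0\ne0$ and the spin-flip part of $H$ is not identically zero, every isolated band is visible in the unfolded images.

(b) For almost every $(V_0,\Omega_0,\delta,\bm\xi)$ the following holds at almost every $\q$. All $B^j_{mn}$ are nonzero, and the signals $s_j(\q,t)$ determine the spectrum up to a common shift, together with every $B^j_{mn}$ with $m\ne n$.

For these parameters the images determine the Chern number of every isolated band, by a rule that involves neither the parameters nor the $W_\alpha$.
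\end{theorem}

The mechanism can be seen at a dark point. Let $u_\uparrow,u_\downarrow$ be the spin components of $u$. The beat amplitudes of the total spin-down population (with its sign reversed) and of one spin-up peak are
\begin{equation}
b_\downarrow=|a|^2\|u_\downarrow\|^2,\qquad
b_j=a\,\psi_j^*u_j-|a|^2|u_j|^2 .
\label{dark}
\end{equation}
The first is real and locates the dark points. The second is linear in $a$ near them and carries its phase. In a two-band model this term is missing, because $u_\uparrow=0$ at a dark point. In the continuum, an eigenstate of Eq.~\eqref{raman} is never fully spin polarized, and its spin-up part beats against the initial state.

If the dark points are isolated, the rule is simple. At each one, choose a spin-up peak for which $|b_j|^2/b_\downarrow$ stays away from zero, and count the turns of $\arg b_j$ on a small anticlockwise ring. The counts add up to $\C$. Folding removes the linear term, since $\sum_{j\in\uparrow}b_j=b_\downarrow$.

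\emph{Spin polarization as the only signal.}
With three or more levels, even a single observable is enough. Let $H(\q)$ be a real-analytic $N\times N$ matrix, as it is for hopping of finite range or with exponential decay. Let $O=\mathrm{diag}(o_1>\dots>o_N)$ be the polarization, for example $F_z$ of a spin $F\ge1$. Let $\psi$ be the fully polarized level $|1\rangle$. Only $s_O(\q,t)$ is recorded, and $\bm b=(b_{O,0},\dots,b_{O,N-2})$.

\begin{theorem}
Let $N\ge3$.

(a) Every isolated band is visible if, at every $\q$, (i) no bare level $|j\rangle$ is an eigenvector of $H$, and (ii) the vectors $H^l\psi$, $l\ge0$, span at least $N-1$ dimensions. For $N=3$, condition (i) implies (ii).

(b) Let $H(\q)=H_0(\q)+A$, with $H_0$ real analytic. For almost every constant Hermitian $A$, all bands are isolated and visible. Any real-analytic $N$-level Hamiltonian with the same signal $s_O$ then has the Chern numbers $(\C_1,\dots,\C_N)$ of $H$, or else $(-\C_N,\dots,-\C_1)$.
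\end{theorem}

The second alternative cannot be removed, because $H$ and $-H^*$ give identical populations. It only reverses the order of the gaps: the Hall number $\C_1+\dots+\C_r$ of gap $r$ is moved to gap $N-r$ with its sign intact. One bit of information decides between the two, such as which outer gap is the larger at a generic momentum.

The bound $N\ge3$ is sharp. A two-band model with diagonal entries $\pm h$ and spin-flip amplitude $M$ has
\begin{equation}
s_{\sigma_z}=1-\frac{2|M|^2}{h^2+|M|^2}\sin^2\!\big(t\sqrt{h^2+|M|^2}\big).
\label{two}
\end{equation}
Take $h$ and $M_0$ from the tight-binding model of Ref.~\cite{Sun}, in a phase with Chern number $\C_0=\pm1$. The finite-range models $M=M_0^{\,r}(M_0^*)^{K-r}$, $r=0,\dots,K$, all have the same signal and the same ring. Their Chern numbers are $(2r-K)\C_0$.

One auxiliary level repairs this for every gapped two-band model. Place it above both bands and couple it to both spin states by a small nonzero constant. The Chern numbers are unchanged, and condition (i) holds at every $\q$.

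\emph{Finite resolution.}
The integer can be obtained exactly from imperfect data. We use the lattice sum of Fukui, Hatsugai and Suzuki~\cite{Fukui}, with beat vectors in place of Bloch states.

\begin{theorem}
Let the band be visible, and put $\hat{\bm v}=\bm v/|\bm v|$. Triangulate the FBZ and attach a unit vector $\beta_i$ to each vertex $i$. Suppose that $|\langle\beta_i|\hat{\bm v}(\q)\rangle|^2\ge2/3$ on all triangles containing $i$. Then
\begin{equation}
\C=-\frac1{2\pi}\sum_{\triangle}\mathrm{Arg}\big(\langle\beta_1|\beta_2\rangle\langle\beta_2|\beta_3\rangle\langle\beta_3|\beta_1\rangle\big),
\label{mesh}
\end{equation}
with the vertices of each triangle taken anticlockwise.
\end{theorem}

It is sufficient to measure $\bm b$ to a relative error of $25\%$, on a mesh that avoids the dark points and on which $\hat{\bm v}$ turns by at most $20^\circ$ across a triangle. Once the lines are assigned, shot noise, finite observation time and a thermal admixture of other initial bands all enter through this one error.

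\emph{Conclusion and discussion.}
The quench of Ref.~\cite{Sun} contains its own phase reference. Without a change in the preparation or the imaging, it determines the signed Chern number of every isolated band of the continuum Hamiltonian, for almost all parameters. The winding that was previously supplied by a model, by tomography or by further quenches becomes a measured quantity.

The cost is a time series that resolves the lines, including those to higher orbitals. Such lines were seen in Ref.~\cite{Sun} at $\Omega_0=2$ recoil energies. The linear term in Eq.~\eqref{dark} comes from these orbitals and is small for weak Raman coupling. It does not vanish at a topological transition, although the time and momentum resolution needed there grow. We have not analyzed the published images and make no claim about their signal-to-noise ratio. Interactions, and groups of bands that touch each other, lie outside the present theorems.

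\onecolumngrid
\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

This Appendix derives the ring formula, solves the assignment of lines to bands, treats the Raman lattice and the $N$-level models, and proves the finite-mesh formula. We use $\bm{\mathcal A}=i\langle u|\nabla u\rangle$ and $\C=(2\pi)^{-1}\int\nabla\times\bm{\mathcal A}\,d^2q$.

\section*{I. Theory}

\subsection*{A. Chern number from two beat amplitudes}

Let $\chi_1(\q),\chi_2(\q)$ be smooth periodic vectors such that $v_i=\langle\chi_i|u\rangle$ have no common zero. The vector $u_i=u\,v_i^*/|v_i|$ does not depend on the phase of $u$, so it is a smooth gauge wherever $v_i\ne0$. By Sard's theorem, for almost every $\kappa$ the set $S=\{|v_1|>\kappa|v_2|\}$ is bounded by finitely many smooth closed curves. The gauge $u_1$ is defined on the closure of $S$, and $u_2$ on the closure of its complement. On $\partial S$ we have $u_2=e^{i\theta}u_1$ with $\theta=\arg(v_1/v_2)$. Stokes' theorem gives
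\begin{equation}
2\pi\C=\oint_{\partial S}(\bm{\mathcal A}_1-\bm{\mathcal A}_2)\cdot d\q=\oint_{\partial S}\nabla\theta\cdot d\q .
\label{kohmoto}
\end{equation}
This is the argument of Ref.~\cite{Kohmoto}. If $\partial S$ is empty, one gauge is global and $\C=0$.

Each $v_{O,l}$ has the form $\langle\chi|u\rangle$ with $\chi=O(H-E)^lQ\psi$, and so does each linear combination. On the dense set where $a\ne0$ we have $b_1/b_2=v_1/v_2$. Equation~\eqref{kohmoto} therefore gives Eq.~\eqref{ring}.

Suppose $\bm v$ has $L$ components and never vanishes. Two combinations are specified by $4L$ real numbers, and $v_1(\q)=v_2(\q)=0$ imposes four independent real conditions on them. As $\q$ ranges over the FBZ, the bad pairs form the smooth image of a manifold of dimension $4L-2$. They have measure zero.

Finally, the direction of $\bm v$ is smooth and agrees with that of $\bm b$ wherever $a\ne0$. Apply Eq.~\eqref{kohmoto} to the state $\bm v/|\bm v|$, with the constant vectors that define a good pair. The ratio $v_1/v_2$ is the same as before, so the Chern number is again $\C$. This proves Theorem~1.

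\subsection*{B. Assigning the lines to bands}

Call a finite or infinite list of energies \emph{nonresonant} if $E_a+E_b+E_c=E_d+E_e+E_f$ holds only when $\{a,b,c\}=\{d,e,f\}$ as multisets. The energies are then distinct, and so are the frequencies $E_m-E_n$ with $m\ne n$. Let $D$ be the set of these frequencies.

\emph{Lemma. If $X=\{E_m\}$ is nonresonant and has at least two elements, any set $X'$ with the same $D$ is a translate of $X$ or of $-X$.}

Uniqueness results of this kind are known for finite sets~\cite{Ranieri}. The following proof also covers infinite ones. Fix $\omega=E_a-E_b\in D$, and translate $X'$ so that it contains $0$ and $\omega$. Any other point $z\in X'$ satisfies $z=E_c-E_d$ and $\omega-z=E_e-E_f$, with $c\ne d$ and $e\ne f$. Hence $\{c,e,b\}=\{d,f,a\}$. Either $b=d$, or $b=f$ and $c=a$. So $z$ is of one of two types,
\begin{equation}
z=E_c-E_b\quad\text{or}\quad z=E_a-E_d,\qquad c,d\notin\{a,b\}.
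\end{equation}
Two points of different types would differ by $E_c+E_d-E_a-E_b=E_g-E_h$ for some $g,h$. This requires $\{c,d,h\}=\{a,b,g\}$, which is impossible because $h$ cannot equal both $a$ and $b$. Thus $X'\subset X-E_b$ or $X'\subset E_a-X$. Each element of $D$ arises from just one pair of points, so no point can be missing. This proves the lemma.

\subsection*{C. The optical Raman lattice}

We use the plane-wave basis $\bm p=\q+\bm G$, where $\bm G\in\mathbb Z^2$ has both entries even (spin up) or both odd (spin down). Each $H(\q)$ is bounded below and has compact resolvent.

\emph{Visibility.}
The initial state is a product of two one-dimensional states. Each is the ground state of a tridiagonal matrix with diagonal $(q+2n)^2+V_0/2$ and off-diagonal entries $V_0/4\ne0$. After a change of sign of alternate basis vectors, if needed, these entries are negative. By the Perron--Frobenius theorem the ground state is simple and has no vanishing component. Hence $\psi_j\ne0$ for every spin-up peak and every $\q$.

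Let $M(x,y)$ be the spin-flip entry of $H$. It is a nonzero trigonometric polynomial, so it vanishes only on a null set. If an eigenvector had $u_\downarrow=0$, the spin-down row of $Hu=Eu$ would give $Mu_\uparrow=0$, and so $u=0$. The same argument excludes $u_\uparrow=0$.

For $O=|j\rangle\langle j|$ and $l=0$, Eq.~\eqref{beat} reads
\begin{equation}
v_j=(\psi_j-a\,u_j)^*\,u_j ,
\label{vj}
\end{equation}
which gives Eq.~\eqref{dark}. If $a\ne0$, the spin-down entries $v_j=-a^*|u_j|^2$ are not all zero. If $a=0$, the spin-up entries $v_j=\psi_j^*u_j$ are not all zero.

A smooth weight function $f(\bm p,\sigma)$ of compact support defines an observable with $v_f=\sum_jf(j)v_j$. This observable is periodic in $\q$, because a shift of $\q$ by a reciprocal lattice vector only relabels the peaks. At any $\q$ some $f$ has $v_f\ne0$, and this persists in a neighborhood. By compactness, finitely many $f$ cover the FBZ. This proves Theorem~2(a).

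The data show whether a given set of weights is large enough. Indeed $|\bm b|^2/b_\downarrow=|\bm v|^2/\|u_\downarrow\|^2$, and $\|u_\downarrow\|$ lies between two positive constants. When $a\neq0$ on a dense set, the band is therefore visible exactly when this measured ratio is bounded away from zero.

For isolated dark points, apply Eq.~\eqref{kohmoto} with $\chi_2=\psi$, any $\chi_1$ with $v_1\ne0$ at the dark points, and large $\kappa$. It shows that $\C$ is the sum of the windings of $a$ in smooth local gauges. Where $v_j\ne0$, the winding of $b_j=av_j$ equals that of $a$. This is the rule stated below Eq.~\eqref{dark}.

The proof that $(v_j)\ne0$ used only that $u$ is an eigenvector. Normalized eigenvectors of bounded energy form a compact set when the parameters range over a compact set with $V_0\ne0$ and $M\not\equiv0$. So $\sum_j|v_j|^2$ stays bounded below even as a gap closes.

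\emph{Analytic continuation in the couplings.}
For part (b), replace $(V_0,\Omega_0,\bm\xi)$ by $\lambda(V_0,\Omega_0,\bm\xi)$. Take $\q$ inside the FBZ, with distinct unperturbed energies $\epsilon_j=\bm p^2\pm\delta/2$. We use the Kato--Rellich theorem (Ref.~\cite{Kato}, Theorem VII-3.9). For a self-adjoint operator with compact resolvent, perturbed by $\lambda$ times a bounded self-adjoint operator, it provides a complete set of eigenvalues and orthonormal eigenvectors that are analytic for all real $\lambda$. We label them by the plane waves to which they reduce at $\lambda=0$.

The projector $P_\psi$ on the initial state is also analytic in $\lambda$, because its eigenvalue is always simple. At $\lambda=0$ it projects on the peak $j_0$ with $\bm G=0$. Consider the countable family of analytic functions
\begin{equation}
R_\nu(\lambda)=\sum_j\nu_jE_j(\lambda),\qquad
\gamma_{jm}(\lambda)=\langle j|P_m(\lambda)P_\psi(\lambda)|j_0\rangle ,
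\end{equation}
where $\nu\ne0$ is integer valued with $\sum\nu_j=0$ and $\sum|\nu_j|\le6$. The spectrum is nonresonant when no $R_\nu$ vanishes. All $B^j_{mn}$ are nonzero when no $\gamma_{jm}$ vanishes.

The potential couples each plane wave to finitely many others. Every Taylor coefficient at $\lambda=0$ is therefore a rational function of $(\q,\delta,V_0,\Omega_0,\bm\xi)$. We show that each $R_\nu$ and each $\gamma_{jm}$ has a coefficient that is not the zero function. For this we may set any of the parameters to zero.

\emph{Absence of resonances.}
Set $\bm\xi=0$ and $\delta=0$. The lattice couples $\bm p$ to $\bm p\pm(2,0)$ and $\bm p\pm(0,2)$ with amplitude $V_0/4$. The Raman term couples it to the four points $\bm p+(\pm1,\pm1)$ with amplitudes of modulus $|\Omega_0|/\sqrt8$. The coefficient of $\lambda^2$ in $E_j$ is
\begin{equation}
\frac{V_0^2}{32}\big[g(p_x)+g(p_y)\big]+\frac{\Omega_0^2}{8}\big[g(p_x+p_y)+g(p_x-p_y)\big],\qquad g(x)=\frac1{x^2-1}.
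\end{equation}
Suppose the corresponding coefficient of $R_\nu$ vanishes identically. The terms in $V_0^2$ and $\Omega_0^2$ then vanish separately. Each is a sum of two functions of independent variables that decay at infinity, so all four functions vanish. Distinct translates of $g$ are linearly independent, since the rightmost pole cannot cancel.

It follows that $\nu$, as a function of $\bm G$, sums to zero on every horizontal, vertical and diagonal line. Take a point with $\nu>0$. Each of the four lines through it contains a point with $\nu<0$, and these four points are distinct. Hence $\sum|\nu_j|\ge8$, a contradiction. This counting of projections goes back to R\'enyi~\cite{Renyi}.

\emph{Presence of all lines.}
Set $\bm\xi=0$ and $V_0=0$. Then $\gamma_{jm}=\langle j|u_m\rangle\langle u_m|j_0\rangle$. It suffices to show that no component $\langle j|u_m(\lambda)\rangle$ vanishes identically. This is clear for $j=m$.

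Otherwise, let $\bm p$ be the momentum of the plane wave $m$. Write that of $j$ as $\bm p+r\bm d+r'\bm d'$, where $r,r'\ge0$ and $\bm d,\bm d'$ are orthogonal vectors of the form $(\pm1,\pm1)$. The coefficient of $\lambda^{r+r'}$ is a sum over the shortest paths from $m$ to $j$. Each path contributes a product of nonzero Raman amplitudes, divided by $\prod_k(\epsilon_m-\epsilon_k)$ over its sites $k\ne m$.

If $r'=0$ there is only one path. If $r'>0$, let $\bm p\cdot\bm d'\to\infty$ in this rational function, with $\bm p\cdot\bm d$ fixed and generic. A denominator grows linearly in this limit exactly when the path has already made a step $\bm d'$. The path that makes all its steps $\bm d$ first has $r'$ growing denominators, and every other path has more. That path dominates, so the sum is not identically zero.

\emph{Reconstruction.}
For almost every $(\q,\delta,V_0,\Omega_0,\bm\xi)$, all the selected Taylor coefficients are nonzero. Then only countably many $\lambda$ are zeros of some $R_\nu$ or $\gamma_{jm}$. By Fubini's theorem, applied in polar coordinates to the couplings, the exceptional set has measure zero. So for almost all parameters, at almost every $\q$, the spectrum is nonresonant and all $B^j_{mn}$ are nonzero. In particular $a\ne0$ on a dense set.

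At such a $\q$ write $s_j=|\sum_mc_{jm}e^{-iE_mt}|^2$, with $c_{jm}=\langle j|P_m|\psi\rangle$. The Cauchy--Schwarz inequality gives $\sum_m|c_{jm}|\le1$, so the series~\eqref{signal} converges absolutely. For $\omega\ne0$ the average
\begin{equation}
\lim_{T\to\infty}\frac1T\int_0^Ts_j(\q,t)\,e^{-i\omega t}\,dt
\end{equation}
equals $B^j_{mn}$ if $\omega=E_m-E_n$, and is zero if $\omega\notin D$. The signal thus determines $D$. By the lemma, $D$ determines the spectrum up to translation and reflection. The spectrum is bounded below and unbounded above, which excludes the reflection. Every line is now assigned, and Eq.~\eqref{beat} gives $\bm b$ on a dense set. Theorem~1 gives $\C$, which completes the proof of Theorem~2.

\subsection*{D. Models with $N$ levels}

\emph{Visibility.}
Since $O\psi=o_1\psi$,
\begin{equation}
v_{O,0}=a^*\big(o_1-\langle u|O|u\rangle\big),\qquad b_{O,0}=|a|^2\big(o_1-\langle u|O|u\rangle\big).
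\label{sumrule}
\end{equation}
The bracket is positive unless $u\propto\psi$, which (i) excludes. Suppose $\bm v(\q)=0$. Then $a=0$ and $Q\psi=\psi$. The space spanned by all $H^l\psi$ lies in $u^\perp$, and by (ii) it equals $u^\perp$. It is already spanned by $(H-E)^l\psi$ with $l\le N-2$. So $\bm v=0$ says that $Ou$ is orthogonal to $u^\perp$, and $u$ is an eigenvector of $O$. The $o_j$ are distinct, so $u$ is a bare level, contrary to (i). For $N=3$, failure of (ii) would make $\psi$ an eigenvector. This proves Theorem~3(a).

\emph{Genericity.}
Hermitian matrices form a space of real dimension $N^2$. There are three bad cases.
\begin{itemize}
\item A degenerate matrix is scalar on some plane. Choosing the plane, the eigenvalue and the remaining block takes $4(N-2)+1+(N-2)^2=N^2-3$ parameters.
\item Matrices violating (i) form $N$ subspaces of dimension $N^2-2(N-1)\le N^2-4$.
\item A matrix violating (ii) has an invariant plane inside $\psi^\perp$. Choosing the plane and the two blocks takes $4(N-3)+4+(N-2)^2=N^2-4$ parameters.
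\end{itemize}
The momentum adds two parameters. The matrices $A$ for which $H_0(\q)+A$ is bad at some $\q$ therefore lie in smooth images of manifolds of dimension at most $N^2-1$. They have measure zero.

Now fix $\q_0$. For almost every $A$ the spectrum at $\q_0$ is nonresonant. Also each $B^O_{mn}=\langle\psi|u_m\rangle\langle u_m|O|u_n\rangle\langle u_n|\psi\rangle$ is nonzero there, because each factor is a nonzero analytic function of the eigenbasis. With all bands isolated, $E_m$ and $P_m$ are analytic in $\q$. Both properties therefore hold on an open dense set $U$ of momenta.

\emph{Uniqueness.}
Let $H'$ be real analytic with the same signal. For $\q\in U$ the signal has $N(N-1)$ distinct nonzero frequencies. So $H'(\q)$ has a simple spectrum with the same set $D$. By the lemma, the traceless parts of $H'$ and of $\pm H$ have the same characteristic polynomial. One of the signs occurs on a set of positive measure, and by analyticity it holds everywhere.

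If that sign is negative, replace $H'$ by $-H'^*$. This conjugates the evolution operator and leaves the signal unchanged. It reverses the order of the bands and the sign of each Chern number. After this step $H'$ has the same level spacings as $H$ at every $\q$, and the same amplitudes on $U$. Hence $\bm b'=\bm b$ for each band.

It remains to show that the bands of $H'$ are visible, which was not assumed. The signal is constant in time exactly when $\psi$ is an eigenvector. By (i) this happens at no $\q$ for $H$, and hence at no $\q$ for $H'$. For both Hamiltonians the bracket in Eq.~\eqref{sumrule} thus lies between two positive constants. On $U$,
\begin{equation}
\frac{|\bm b|^2}{b_{O,0}}=\frac{|\bm v|^2}{o_1-\langle u|O|u\rangle}.
\end{equation}
A band is visible exactly when this ratio is bounded away from zero, and the ratio is the same for $H$ and $H'$. Theorem~1 now gives equal Chern numbers. This proves Theorem~3(b).

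\subsection*{E. Two bands}

For $H=\left(\begin{smallmatrix}h&M^*\\ M&-h\end{smallmatrix}\right)$, Eq.~\eqref{two} is the Rabi formula. The lower band has $u_\uparrow/u_\downarrow=-M^*/(h+\sqrt{h^2+|M|^2})$, whose modulus exceeds one exactly where $h<0$. Apply Eq.~\eqref{kohmoto} to the two spin components with $\kappa=1$. It shows that $\C$ is the winding of $M$ along the boundary of $\{h>0\}$. For $M=M_0^{\,r}(M_0^*)^{K-r}$ this winding is $(2r-K)\C_0$, while $|M|=|M_0|^K$ does not depend on $r$. The gap stays open because $M$ and $M_0$ have the same zeros.

\section*{II. Analysis of data on a finite mesh}

On the triangles containing vertex $i$, define the gauge $w_i=\hat{\bm v}\langle\hat{\bm v}|\beta_i\rangle/|\langle\hat{\bm v}|\beta_i\rangle|$, with connection $\bm{\mathcal A}_i$. On the two triangles sharing an edge $ik$, put
\begin{equation}
\varepsilon_{ik}(\q)=\mathrm{Arg}\frac{\langle\beta_i|\beta_k\rangle}{\langle w_i|w_k\rangle}=-\varepsilon_{ki}(\q).
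\end{equation}
The overlap $\langle\beta_i|\beta_k\rangle$ is the sum of two terms. The first is $\langle\beta_i|\hat{\bm v}\rangle\langle\hat{\bm v}|\beta_k\rangle$, which has the phase of $\langle w_i|w_k\rangle$ and modulus at least $2/3$. The second comes from the parts orthogonal to $\hat{\bm v}$ and has modulus at most $1/3$. Hence $|\varepsilon_{ik}|\le\pi/6$. So $\varepsilon_{ik}$ is smooth, and $\nabla\varepsilon_{ik}=\bm{\mathcal A}_k-\bm{\mathcal A}_i$.

In each triangle $\langle w_1|w_2\rangle\langle w_2|w_3\rangle\langle w_3|w_1\rangle=1$. Its term in Eq.~\eqref{mesh} is therefore $\varepsilon_{12}+\varepsilon_{23}+\varepsilon_{31}$, with no multiple of $2\pi$ added. Evaluate this at the center of the triangle. An edge $i\to k$ then contributes the value of $\varepsilon_{ik}$ at the center on its left, minus the value at the center on its right. This is the integral of $\bm{\mathcal A}_k-\bm{\mathcal A}_i$ along the dual edge, which runs anticlockwise around $i$ and clockwise around $k$. The sum over all edges is
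\begin{equation}
-\sum_i\oint_{\partial(\text{dual cell of }i)}\bm{\mathcal A}_i\cdot d\q=-2\pi\C ,
\end{equation}
by Stokes' theorem and Theorem~1(a). That part of Theorem~1 holds for $\hat{\bm v}$ whenever the band is visible. This proves Theorem~4.

For the stated tolerance, measure the angle between two directions by $\arccos|\langle\cdot|\cdot\rangle|$, which obeys the triangle inequality. A relative error of $1/4$ turns $\bm b$ by at most $\arcsin(1/4)<15^\circ$. Adding $20^\circ$ gives less than $\arccos\sqrt{2/3}\approx35.3^\circ$, as required.

\end{document}
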